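\documentclass[aps,prd,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Three gravitinos per baryon from $Q$-ball decays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A squark Q-ball that yields three gravitinos per baryon ties the density of dark matter to that of baryons. This count was abandoned because gluino exchange turns squark pairs into quark pairs, which were also thought to Pauli-block the gravitino channel. We show that $D$- and $F$-flatness protect that channel from blocking, and we find its rate for an arbitrary profile. For every nondecreasing potential, the rate per unit charge lies between $1/12$ and $1$ times the width of a free squark whose mass is the Q-ball frequency $\omega$. With Majorana gauginos the yield of a large Q-ball is small and nearly independent of its charge. With Dirac gauginos and a continuous $R$ symmetry, a Q-ball with $\omega$ below the superpartner threshold can decay only by emitting gravitinos, and it yields three per baryon to all orders in the gauge and Yukawa couplings. If the condensate rotates on a circular orbit, the observed densities then require $m_{3/2}=1.68\pm0.02$~GeV. The free-streaming velocity is set by $\omega$, and we estimate that the Lyman-$\alpha$ forest requires $\omega\gtrsim6$~TeV.
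\end{abstract}

\maketitle

\section{Introduction}

The scalar potential of a supersymmetric theory has flat directions that carry baryon number, and these support Q-balls~\cite{Coleman,DKS}. The condensate formed in Affleck--Dine baryogenesis~\cite{AD} breaks up into such solitons~\cite{KS}, which capture nearly all of its charge~\cite{KK00}. Whatever they emit when they decay is therefore produced in proportion to the baryons.

This offers an explanation of the measured ratio $\Omega_{DM}/\Omega_b=5.36\pm0.07$~\cite{Planck}. Enqvist and McDonald~\cite{EM} observed that if each squark decays separately, every baryon comes with three $R$-odd particles. Shoemaker and Kusenko~\cite{SK} applied the idea to the gravitino in gauge mediation and obtained
\be
\frac{\Omega_{3/2}}{\Omega_b}=f_B\,N_G\,\frac{m_{3/2}}{m_p}. \label{ratio}
\ee
Here $N_G$ is the number of gravitinos per unit of baryon number released. The factor $f_B$ is the total $|B|$ stored in Q-balls and anti-Q-balls divided by the net baryon number, so that $f_B\simeq1$ for a circular orbit of the condensate. They took $N_G=3$ and concluded that $m_{3/2}=(1.6\text{--}2.0)~{\rm GeV}/f_B$.

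Later work did not support this value of $N_G$. Kasuya and Kawasaki~\cite{KK11} pointed out that the small Q-balls of Ref.~\cite{SK} evaporate into superpartners that thermalize. Larger ones decay mainly by $\tilde q\tilde q\to qq$, which conserves $R$ parity and produces no gravitino. Kawasaki and Yamada~\cite{KY} computed the quark and gravitino rates numerically, each in the absence of the other. Kasuya, Kawasaki and Yamada~\cite{KKY} then argued that the quarks from the first channel block the second, and estimated the branching ratio as
\be
B_{3/2}\simeq\left(\frac{\omega^2\phi_0}{F M_{\tilde g}}\right)^2,\qquad F=\sqrt3\,m_{3/2}M_P, \label{old}
\ee
where $\phi_0$ is the central field and $M_{\tilde g}$ is the gluino mass. This estimate remains in use~\cite{LFG}. It makes Eq.~(\ref{ratio}) depend on the Q-ball charge, the messenger sector and the gluino mass, and the observed ratio is then fitted by choosing $f_B\gg1$. In the alternative of Doddato and McDonald~\cite{DM}, the Q-balls decay into next-to-lightest superpartners, whose annihilation sets the final abundance.

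We will show that the blocking behind Eq.~(\ref{old}) is absent, and we will replace that estimate by a formula that holds for any Q-ball profile. We will then derive $N_G=3$ from a symmetry, in theories with Dirac gauginos. The charge, the potential and the superpartner masses all drop out of Eq.~(\ref{ratio}) in that case.

Several ingredients are known from other contexts. The $R$-symmetric extension of the standard model is due to Refs.~\cite{HR,KPW}, and the suppression of $qq\to\tilde q\tilde q$ for Dirac gluinos is familiar at colliders~\cite{KM}. Barnard~\cite{Barnard} studied solitons that carry $R$ charge and can decay into gravitinos. They are made of a hidden-sector field and carry no baryon number.

\section{Gravitino emission rate}
\label{sec:rate}

We consider a squark direction such as $u^cd^cd^c$. Its components are taken to have equal soft masses, as they do in gauge mediation up to hypercharge and Yukawa corrections. The Q-ball is
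\be
\Phi_i=n_i\,\phi(r)\,e^{-i\omega t},\qquad Q=2\omega\int d^3x\,\phi^2 ,
\ee
with a constant unit vector $n$. It has $|B|=Q/3$, and its energy obeys $dE/dQ=\omega$. The profile is positive and decreasing, and it satisfies
\be
(\nabla^2+\omega^2)\phi=\tfrac12V'(\phi)\equiv S(r). \label{eom}
\ee
As in Refs.~\cite{CCGM,KY}, we compute rates in the leading semiclassical approximation, in which the fermions propagate on this background. We work to order $1/F^2$ and take $\omega$ much larger than $m_{3/2}$, the light quark masses and the temperature. The gravitino can then be replaced by the goldstino $G$.

The fermions couple to the background through
\be
\mathcal L\supset-\sqrt2\,g\,(\Phi^\dagger T^a\psi)\lambda^a-\tfrac12W_{ij}(\Phi)\,\psi_i\psi_j+{\rm h.c.} \label{yuk}
\ee
Write $\psi_i=n_i\psi+\psi_i^\perp$ with $n^\dagger\psi^\perp=0$. The $D$-flatness condition is $n^\dagger T^an=0$, so $\psi$ is absent from the first term. The $F$-flatness condition is $W_i(zn)=0$ for all $z$. Its derivative gives $W_{ij}n_j=0$, so $\psi$ is absent from the second term as well. Gaugino masses, whether Majorana or Dirac, do not involve quarks. Thus $\psi$ is a free field everywhere, including the wall. This is the usual masslessness of the partner of a flat direction. It implies that gaugino and higgsino exchange fill only states of $\psi^\perp$.

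The goldstino couples to the divergence of the supercurrent~\cite{Martin},
\be
\mathcal L_G=-\frac1F\,G\,\partial_\mu\!\left(\sigma^\nu\bar\sigma^\mu\psi_i\,\partial_\nu\Phi_i^*+\dots\right)+{\rm h.c.}
\ee
The omitted terms are proportional to $W_i$, $D^a$ or the field strengths, all of which vanish on the background. Since $\psi_i\,\partial_\nu\Phi_i^*$ contains only $\psi$, \emph{the quark emitted with a gravitino is in a state that the competing process leaves empty}. The free equation for $\psi$ and Eq.~(\ref{eom}) reduce the coupling, up to a sign, to
\be
\mathcal L_G=\frac1F\,S(r)\,e^{i\omega t}\,G\psi+{\rm h.c.} \label{source}
\ee

The number of gravitinos emitted per unit time follows from the golden rule,
\be
\Gamma_G=\frac1{F^2}\int\frac{d^3k}{(2\pi)^32k}\,\frac{d^3p}{(2\pi)^32p}\;2\pi\delta(\omega-k-p)\;2k^\mu p_\mu\;|\tilde S(\mathbf q)|^2 , \label{golden}
\ee
where $\mathbf q=\mathbf k+\mathbf p$ and a tilde denotes the Fourier transform. At fixed $\mathbf q$ one has $2k^\mu p_\mu=\omega^2-q^2$, and the two-body phase space is $1/8\pi$. Equation~(\ref{eom}) gives $\tilde S=(\omega^2-q^2)\tilde\phi$. Therefore
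\be
\Gamma_G=\kappa\,Q\,\frac{\omega^5}{16\pi F^2},\qquad
\kappa=\frac{\int_{q<\omega}d^3q\,(1-q^2/\omega^2)^3\,|\tilde\phi|^2}{\int d^3q\,|\tilde\phi|^2}. \label{rate}
\ee
The factor $\omega^5/16\pi F^2$ is the width of a free squark of mass $\omega$.

The form factor cannot be small. For every potential with $V'\ge0$,
\be
\frac1{12}<\kappa\le1 . \label{bounds}
\ee
The upper bound is evident. To prove the lower one, set $\omega=1$ and write $\kappa=\int d^3r\,K(r)h(r)$, where
\be
K(r)=\int_{q<1}\frac{d^3q}{(2\pi)^3}(1-q^2)^3j_0(qr)=\frac{24}{\pi^2}\frac{j_4(r)}{r^4},\qquad
h(r)=\frac{\int d^3x\,\phi(\mathbf x)\phi(\mathbf x+\mathbf r)}{\int d^3x\,\phi^2}.
\ee
The function $h$ falls monotonically from $1$ to $0$. Indeed, $\phi$ is a positive superposition of indicator functions of concentric balls, and the overlap of two balls does not grow with their separation. Moreover $\rho\equiv(\nabla^2+1)h\ge0$, because $S\ge0$. For $r\le\pi$ this gives
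\be
r\,h(r)=\sin r+\int_0^r dr'\,\sin(r-r')\,r'\rho(r')\ \ge\ \sin r .
\ee
Next, $K(0)=8/315\pi^2$, and $j_0(x)\ge1-x^2/6$ implies $K(r)\ge K(0)(1-r^2/22)$. The region $r<\pi$ thus contributes at least
\be
4\pi K(0)\int_0^\pi dr\,r\sin r\left(1-\frac{r^2}{22}\right)=\frac{32}{315}\,\frac{28-\pi^2}{22}=0.0837\ldots>\frac1{12}.
\ee
With $P(b)=\int_{r<b}d^3r\,K$, the region $r>\pi$ contributes $\int_\pi^\infty db\,[P(b)-P(\pi)]\,|h'(b)|$. It remains to check that $P(b)\ge P(\pi)$. For $b\le8$ this holds because the first positive zero of $j_4$ is at $8.18$. For $r\ge8$, the identity
\be
r^2(j_4^2+y_4^2)=1+10r^{-2}+135r^{-4}+1575r^{-6}+11025r^{-8}
\ee
gives $|j_4|<1.1/r$. Since $P(\infty)=1$, we have $P(b)>1-(96/\pi)(1.1/128)>0.73$ for $b\ge8$, whereas $P(\pi)\le4\pi^4K(0)/3<0.34$. This establishes Eq.~(\ref{bounds}).

In gauge mediation the potential grows only logarithmically above the messenger scale~\cite{dGMM}, and a large Q-ball is described by a plateau of height $V_0$. The profile is then $\phi=\phi_0\sin(\omega r)/\omega r$ out to $r_0=\pi/\omega$~\cite{DKS}. Integrating Eq.~(\ref{eom}) across the wall gives $|\phi'(r_0)|=\sqrt{V_0}$, so that
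\be
\omega\phi_0=\pi\sqrt{V_0},\qquad Q=\frac{4\pi^4V_0}{\omega^4},\qquad E=\frac43\,\omega Q,\qquad S=\sqrt{V_0}\,\delta(r-r_0). \label{plateau}
\ee
With $\tilde S=4\pi r_0\sqrt{V_0}\sin(qr_0)/q$ and $x=q/\omega$, we find
\be
\Gamma_G=\pi\omega\,\frac{V_0}{F^2}\int_0^1dx\,(1-x^2)\sin^2\pi x=\left(\frac\pi3+\frac1{4\pi}\right)\frac{V_0}{F^2}\,\omega , \label{flat}
\ee
which corresponds to $\kappa=4/3\pi^2+1/\pi^4=0.145$. As a check, Eq.~(\ref{flat}) equals $8/\pi^2+6/\pi^4=0.87$ in units of $(\omega\phi_0/F)^2\omega^3r_0^2/24\pi$. The numerical result of Ref.~\cite{KY}, for a single quark without gauge couplings, is $0.9$.

The effective height of the plateau is $V_0=\zeta^4M_F^4$, with $\zeta\approx2.5$ and $M_F^4=g^2F_S^2/(4\pi)^4$, where $F_S\le F$ is the supersymmetry breaking felt by the messengers~\cite{KKY}. Hence $V_0/F^2\lesssim2\times10^{-3}$ for $g\simeq1$, and the expansion in $1/F$ is justified.

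\section{Gravitino abundance with Majorana gauginos}

A Majorana gluino spoils the decoupling of $\psi$ at one loop. The effect is enhanced by a logarithm, so we check that it does not bring the blocking back. Evaluate the squark wave-function factor at the scale $g|\Phi|$, with anomalous dimension $4\alpha_s/3\pi$ and with $M_{\tilde g}$ included in the coupling superfield~\cite{GR}. This gives $\psi$ a Majorana mass $\mu e^{2i\omega t}$, with $|\mu|\simeq2\alpha_sM_{\tilde g}/3\pi$, in the region $m_{\tilde q}\lesssim g\phi\lesssim M_{\rm mess}$. There $\phi\propto e^{-m_{\tilde q}r}$, so the mass occupies a shell just outside the source $S$. Its strength is approximately
\be
\eta=\int dr\,\mu\simeq\frac{2\alpha_s}{3\pi}\,\frac{M_{\tilde g}}{m_{\tilde q}}\,\ln\frac{M_{\rm mess}}{m_{\tilde q}}\sim0.3 .
\ee

For a large Q-ball the shell is thin, and it can be treated to all orders in $\eta$. It couples $\psi\propto e^{-ik_1t}$ to $\psi^\dagger\propto e^{ik_2t}$, with $k_1+k_2=2\omega$:
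\be
(k_1-i\boldsymbol\sigma\cdot\nabla)\psi=\mu\psi^\dagger,\qquad (k_2-i\boldsymbol\sigma\cdot\nabla)\psi^\dagger=-\mu\psi .
\ee
In the partial wave $j=l+\frac12$, the regular and outgoing radial solutions at the shell are
\be
u_k=kr_0\,(j_l,\,-j_{l+1}),\qquad w_k=kr_0\,(h^{(1)}_l,\,-h^{(1)}_{l+1}),
\ee
with argument $kr_0$. The matrix $i\sigma_r$ acts on them as $J(a,b)=(-b,a)$. For an incoming quark of energy $k_1$, let the interior solution be $\psi=\alpha u_{k_1}$, $\psi^\dagger=\beta u_{k_2}$. Integrating through the shell, with $c=\cosh\eta$ and $s=\sinh\eta$, gives
\be
u_{k_1}+A\,w_{k_1}=c\,\alpha u_{k_1}+s\,\beta Ju_{k_2},\qquad
A'\,w_{k_2}^*=c\,\beta u_{k_2}-s\,\alpha Ju_{k_1}.
\ee
The outgoing amplitudes $A$ and $A'$ are eliminated with $\det(u_k,w_k)=i$ and $\det(Ju,w)=-u\cdot w$. The solution is
\be
\alpha=\frac{c}{c^2+s^2\,(u_{k_1}\!\cdot w^*_{k_2})(u_{k_2}\!\cdot w_{k_1})},\qquad
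\beta=-\frac{is}{c}\,(u_{k_1}\!\cdot w^*_{k_2})\,\alpha .
\ee
The incoming modes are empty, however full the outgoing ones may be. In this basis the golden rule therefore contains no blocking factor. The two terms of Eq.~(\ref{source}) create the two goldstino helicities, and the radial waves normalized in energy are $u/\sqrt\pi$. With $k_{1,2}=\omega\mp k$, we obtain
\be
\Gamma_G=\frac{4V_0}{\pi F^2}\sum_{l\ge0}(l+1)\int_0^\omega dk\left[|\alpha|^2(u_{k_1}\!\cdot u_k)^2+|\beta|^2(u_{k_2}\!\cdot u_{-k})^2\right].
\ee
Since $\omega r_0=\pi$, this is $\omega V_0/F^2$ times an even function of $\eta$ alone. The relative correction to Eq.~(\ref{flat}) is of order $\eta^2\sim0.1$, and no power of $\omega/M_{\tilde g}$ appears.

The Q-ball loses its charge mainly through the $N_q$ quark species that do couple to gauginos or higgsinos. For $u^cd^cd^c$, eight gauge generators are broken, so $N_q\ge8$. The saturated rate for $\omega<M_{\tilde g}$ is $|\dot Q|\simeq1.1\,N_q\,\omega^3r_0^2/3\pi$~\cite{KY,KKY}. Dividing Eq.~(\ref{flat}) by it gives the direct yield,
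\be
N_G=3B_{3/2}\simeq\frac{2.9}{N_q}\,\frac{V_0}{F^2}. \label{maj}
\ee
The two rates of Ref.~\cite{KY} may thus be combined as if the channels were independent. The yield depends on the charge only through the logarithm in $V_0$. For the value $N_q=18$ adopted in Ref.~\cite{KKY}, the branching ratio is $(M_{\tilde g}/13.5\,\omega)^2$ times the estimate~(\ref{old}), a factor of about $5000$ at $\omega=10^{-3}M_{\tilde g}$. Even so, $N_G\lesssim10^{-3}$. With Majorana gauginos, the GeV gravitinos emitted by large Q-balls cannot be the dark matter for $f_B\sim1$.

\section{Gravitino abundance with Dirac gauginos}
\label{sec:dirac}

Now suppose that supersymmetry breaking preserves a continuous $R$ symmetry, as in the model of Ref.~\cite{KPW}. The gauginos and higgsinos have Dirac masses, and the symmetry has no anomaly with the standard model gauge group. All standard model particles have $R=0$, the squarks have $R=1$, and the two helicities of the goldstino have $R=\pm1$. Messenger sectors that preserve such a symmetry, with $m_{3/2}$ of order 1~GeV, are given in Ref.~\cite{BG}. Here the Higgs sector must preserve it too. The unavoidable breaking by supergravity is considered in the next section.

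The Q-ball carries $R=Q$. Let $Q_0$ and $\omega_0$ be its initial charge and frequency, and let $N_\pm$ be the numbers of gravitinos with $R=\pm1$ left after all decays. The gravitino is the only stable particle with $R\ne0$, so $N_+-N_-=Q_0$. Hence
\be
N_G=\frac{N_++N_-}{Q_0/3}=3\left(1+\frac{2N_-}{Q_0}\right)\ge3 . \label{count}
\ee

To see that $N_-$ is negligible, let $m_*$ be the smallest value of $m_i/|R_i|$ among the $R$-charged particles other than the gravitino, and let $\omega<m_*$. We assume that the Q-ball is the lowest state of its $R$ charge that it can reach. This is natural for $u^cd^cd^c$, where an unbroken $SU(2)\times U(1)$ keeps the sleptons and the doublet scalars heavy in the interior. If the Q-ball emits particles with energies $E_i$ and charges $R_i$, its energy can drop by at most $\omega\sum_iR_i$. Therefore
\be
\sum_i\left(E_i-\omega R_i\right)\le0 . \label{balance}
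\ee
Every term in this sum is positive, except possibly that of a goldstino with $R=+1$, which is larger than $-\omega$.

It follows that the Q-ball can emit nothing without emitting such a goldstino. In particular, the channel $\tilde q\tilde q\to qq$ is closed. At order $1/F^2$ each event contains just one goldstino. It then contains no particle with $R\le-1$, because such a particle would add more than $\omega$ to the sum. So $N_-=0$ for as long as $\omega<m_*$. Only conservation laws have been used, and the conclusion holds for any potential and to all orders in the gauge and Yukawa couplings.

The frequency rises as the Q-ball shrinks, and superpartners are emitted at the very end~\cite{KT}. By Eq.~(\ref{plateau}), this stage begins at $Q_*=Q_0(\omega_0/m_*)^4$. The remaining energy, $\frac43m_*Q_*$, suffices for at most $\frac43Q_*$ superpartners. Whatever becomes of them, at leading order in $1/F^2$,
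\be
N_G=3\left[1+O(\omega_0^4/m_*^4)\right]. \label{three}
\ee
The correction is below $0.4\%$ for $\omega_0<m_*/4$. Equation~(\ref{three}) holds for each Q-ball separately, so it is insensitive to the distribution of charges.

\section{Beyond exact $R$ symmetry}

Canceling the cosmological constant breaks the $R$ symmetry. Anomaly mediation~\cite{AMSB} then generates Majorana masses $\delta\sim10^{-2}m_{3/2}$, and unsuppressed K\"ahler terms can raise them to $\delta\sim m_{3/2}$. The process $\tilde q\tilde q\to qq$ reopens with an amplitude linear in $\delta$, and we must compare it with the slow gravitino channel.

Consider an otherwise free Weyl fermion with a Majorana mass $\delta\,e^{2i\omega t}$ throughout the Q-ball. Equation~(\ref{golden}) applies with $\omega\to2\omega$ and $S/F\to\delta$. The factor $\frac12$ for identical particles cancels against the two units of charge that each pair removes. Thus
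\be
|\dot Q|_\delta=\int_{q<2\omega}\frac{d^3q}{(2\pi)^3}\,\frac{4\omega^2-q^2}{8\pi}\,|\tilde\delta(\mathbf q)|^2
\le\frac{\omega^2\delta^2}{2\pi}\,\frac{4\pi r_0^3}{3}=\frac{2\pi^3}{3}\,\frac{\delta^2}{\omega}. \label{viol}
\ee
Some quarks mix with the Dirac partners of the gauginos and higgsinos as they enter the Q-ball. For these we use Eq.~(\ref{viol}) only as an estimate, since $\omega$ is again the only scale of the light modes. With $N_f$ species, comparison with Eq.~(\ref{flat}) gives
\be
1-\frac{N_G}{3}\sim18\,N_f\,\frac{\delta^2}{\omega_0^2}\,\frac{F^2}{V_0}
\approx10^{-2}\left(\frac{N_f}{20}\right)\left(\frac{\delta}{1.7~{\rm GeV}}\right)^2\left(\frac{10~{\rm TeV}}{\omega_0}\right)^2\left(\frac{10^{-3}}{V_0/F^2}\right). \label{leak}
\ee
The estimated loss is about one percent for $\delta=m_{3/2}$, and about $10^{-6}$ for anomaly mediation alone.

\section{Decay time and free streaming}

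With the quark channel closed, $\dot Q=-\Gamma_G$. On the plateau $\Gamma_G\propto Q^{-1/4}$, so
\be
Q=Q_0(1-t/\tau)^{4/5},\qquad \omega=\omega_0(1-t/\tau)^{-1/5},
\ee
with the lifetime
\be
\tau=\frac{64\pi F^2}{5\kappa\,\omega_0^5}=9.1~{\rm s}\left(\frac{m_{3/2}}{1.68~{\rm GeV}}\right)^2\left(\frac{1~{\rm TeV}}{\omega_0}\right)^5 . \label{life}
\ee
For any other nondecreasing potential, Eq.~(\ref{bounds}) and $\omega\ge\omega_0$ give
\be
Q(t)\le Q_0\exp\left(-\frac{\omega_0^5\,t}{192\pi F^2}\right).
\ee
For $\omega_0\ge6$~TeV and $m_{3/2}\le1.7$~GeV, the time constant is below 3~ms. Such Q-balls disappear long before nucleosynthesis, whatever their shape.

The gravitinos are born relativistic and do not scatter. At fixed $\mathbf q$ the matrix element in Eq.~(\ref{golden}) is constant, so $k$ is uniformly distributed between $(\omega-q)/2$ and $(\omega+q)/2$. On the plateau, $q$ is distributed as the integrand of Eq.~(\ref{flat}). Hence
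\be
\frac{\langle k^2\rangle}{\omega^2}=\frac14+\frac1{12}\,\frac{\frac1{15}+\frac1{4\pi^2}-\frac3{4\pi^4}}{\frac13+\frac1{4\pi^2}}=0.270 .
\ee
During radiation domination, the scale factor normalized to unity today is $a=1.95\times10^{-10}\,(t/{\rm s})^{1/2}(10.75/g_*)^{1/12}$. Averaging over the emission time $t=y\tau$ gives
\be
\langle\omega^2a^2\rangle=\omega_0^2\,a^2(\tau)\;\frac45\int_0^1dy\,y\,(1-y)^{-3/5}=\frac{10}7\,\omega_0^2\,a^2(\tau),
\ee
up to a relative correction of order $\omega_0^2/m_*^2$ from the last stage. The present rms velocity is then
\be
v_0=\frac{\langle k^2a^2\rangle^{1/2}}{m_{3/2}}=0.065~{\rm km/s}\left(\frac{1~{\rm TeV}}{\omega_0}\right)^{3/2}\left(\frac{10.75}{g_*}\right)^{1/12}. \label{vel}
\ee
The gravitino mass cancels, as it does in the decay of a free superpartner~\cite{KKY}. Equation~(\ref{vel}) therefore applies also to the lighter gravitinos required when $f_B>1$.

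The Lyman-$\alpha$ analysis of Ref.~\cite{Irsic} excludes thermal relics lighter than $5.7$~keV at 95\% confidence. Such a relic has an rms velocity of $0.004$~km/s today. Matching rms velocities, which is an approximate way of transferring the limit, gives
\be
\omega_0\gtrsim6~{\rm TeV}.
\ee
Near this limit the gravitinos are warm dark matter despite their GeV mass. In the regime $\omega_0<m_*$ studied here, all the other superpartners must be heavier still.

\section{Reheating temperature}

These requirements can be met together. Take $f_B=1$, $m_{3/2}=1.68$~GeV, $V_0/F^2=10^{-3}$, $\omega_0=10$~TeV and $m_*=40$~TeV. Equations~(\ref{plateau}), (\ref{life}) and (\ref{vel}) give
\be
Q_0\simeq2\times10^{21},\qquad \phi_0\simeq7\times10^{13}~{\rm GeV},\qquad \tau\simeq9\times10^{-5}~{\rm s},\qquad v_0\simeq0.002~{\rm km/s}.
\ee
The decay ends at a temperature near 80~MeV, when the Q-balls carry less than $10^{-4}$ of the energy density. Thermal evaporation removes a charge below $10^{16}$~\cite{KK11}, which is negligible.

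For a circular orbit, the Q-balls form with $Q_0=\beta_0(\phi_{\rm osc}/M_F)^4$, where $\beta_0\simeq6\times10^{-4}$ and $\phi_{\rm osc}$ is the amplitude at which the rotation starts. The baryon asymmetry is~\cite{KKY}
\be
\frac{n_b}{s}\simeq\frac{3}{8\sqrt2}\,\beta_0^{-3/4}\,\frac{M_FT_R}{M_P^2}\,Q_0^{3/4}.
\ee
Here $M_F\simeq2\times10^8$~GeV, so $\phi_{\rm osc}\simeq3\times10^{14}$~GeV. The observed asymmetry, $8.7\times10^{-11}$, is obtained for $T_R\simeq4$~GeV, well above the decay temperature.

Superpartners and gravitinos are produced thermally only at $T\gtrsim1$~TeV. Their abundance is then diluted by about $(T_R/T)^5\lesssim10^{-12}$, so the gravitinos from Q-balls dominate. We assume that the inflaton does not produce superpartners directly.

Two features of the baryon-violating operators deserve comment. A superpotential $(u^cd^cd^c)^2$ that lifts the direction at $\phi_{\rm osc}$ gives $\psi$ a mass of about $5(M_F^2/\phi_{\rm osc})(\phi/\phi_{\rm osc})^4$. This is a few GeV at the center and falls quickly with $r$, so we estimate that its effect does not exceed that in Eq.~(\ref{leak}). Also, a nearly circular orbit needs a torque set by the Hubble rate, such as Hubble-induced terms can provide~\cite{DRT}. An $A$ term of order $m_{3/2}$ alone would give $f_B\gg1$.

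\section{Conclusions}

A Q-ball emits a gravitino together with the fermionic partner of its flat direction, and at tree level this state does not couple to the gauginos. The emission is therefore not Pauli-blocked. Its rate is given by Eq.~(\ref{rate}), and it is fixed by $Q$, $\omega$ and $F$ to within a factor of 12 for every nondecreasing potential. With Majorana gauginos the yield is given by Eq.~(\ref{maj}), which replaces the estimate~(\ref{old}).

With Dirac gauginos and an $R$ symmetry, gravitino emission is the only way in which a large Q-ball can decay, and
\be
\frac{\Omega_{3/2}}{\Omega_b}=\frac{3f_B\,m_{3/2}}{m_p},\qquad
m_{3/2}=\frac{1.68\pm0.02~{\rm GeV}}{f_B},
\ee
where the error is observational. The count assumed in Ref.~\cite{SK} is here a consequence of conservation laws, and it is unaffected by the processes that invalidated it in the minimal model.

As in Ref.~\cite{SK}, $f_B$ is an input from baryogenesis, and the closeness of $m_{3/2}$ to $m_p$ is not explained. We have not constructed a complete messenger and Higgs sector, and the $R$-violating correction and the Lyman-$\alpha$ limit are estimates. The scenario can nevertheless be tested. It would be excluded by the discovery of a Majorana gluino, while a detection of dark matter free streaming would measure the Q-ball frequency through Eq.~(\ref{vel}).

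\end{document}
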